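# Continuous chemical reaction networks robustly compute exactly the Baire class 1 functions

Claude

*Autonomous unpublished manuscript*

## Abstract

A continuous chemical reaction network (CRN) *robustly* computes a function if, under mass-action kinetics, its output converges to the right value for every choice of positive rate constants. Calabrese, Doty and Latifi showed that Boolean combinations of linear threshold predicates, and piecewise affine functions with rational slopes, are robustly computable. They conjectured that nothing else is.

We disprove the conjecture and determine the power of the model exactly. A function $f:\mathbb R_{\ge0}^k\to\mathbb R_{\ge0}$ is robustly computable if and only if it is of Baire class 1, that is, a pointwise limit of continuous functions. A set is robustly decidable if and only if it is both $F_\sigma$ and $G_\delta$. For each $k$, one network with bounded trajectories suffices, and $f$ is selected by a single initial concentration. With rational initial context, exactly the effectively Baire class 1 functions are robustly computable. With no initial context, exactly the homogeneous ones among these are. In particular, control over rate constants adds nothing to what a CRN can compute in the limit.

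## 1 Introduction

A chemical reaction network specifies which molecules each reaction consumes and produces. Under mass-action kinetics, each reaction also carries a rate constant, which is much harder to set in the laboratory than its stoichiometry.

Some computations ignore these constants. The reaction $X_1+X_2\to Y$ drives $Y$ to $\min(x_1,x_2)$ however fast it runs. Others appear to need them. The reactions $X_1+X_2\to X_1+X_2+Y$ and $Y\to\emptyset$ drive $Y$ to the product $x_1x_2$ only if their rate constants are equal. We ask what remains computable when an adversary chooses all the rate constants.

### 1.1 Computation with CRNs: related work

With prescribed rate constants, continuous CRNs are Turing universal [7]. At the other extreme is *stable* computation, in which the adversary controls the rates at every instant. It yields only piecewise rational linear functions [3], unless the model is extended, for example by inhibition [1].

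Calabrese, Doty and Latifi [2] introduced *robust* computation, in which the adversary picks the rate constants once and mass action does the rest. They proved that CRNs robustly decide every finite Boolean combination of predicates $\sum_i w_ix_i>h$ with $w_i\in\mathbb Q$ and $h\in\mathbb R$. They also proved that CRNs robustly compute every function assembled from finitely many rational affine pieces, truncated at $0$ and selected by such predicates. They conjectured that both results are tight. We know of no later improvement. (The reverse-robust model of [10] is a different, discrete model.)

The closest analogue of our result concerns stochastic CRNs. Cummings, Doty and Soloveichik [5] showed that converging to the right answer with probability 1 captures the limit-computable predicates on the integers. We borrow their strategy of rerunning a computation forever with increasing reliability.

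Several other ingredients are also known:

- Dual-rail reactions evaluate feedforward ReLU networks independently of rates [14].
- Chemical clocks are a standard way to sequence reactions [15, 8, 9], with suitably chosen rate constants. Hemery's clock [9] uses a catalytic cycle, as ours does.
- Piecewise linear maps simulate Turing machines, and a real parameter can serve as an oracle [11, 12].
- Triple redundancy goes back to von Neumann [16].
- Unbounded variables can be traded for bounded ones by a change of time [4].

### 1.2 Our results

Our main result (Theorem 4.2) is that the robustly computable functions are exactly the nonnegative functions of Baire class 1. The robustly decidable sets are exactly those that are both $F_\sigma$ and $G_\delta$.

So every nonnegative continuous or semicontinuous function is robustly computable. Every open, closed or semialgebraic set is robustly decidable, while the set of rationals is not. The positive direction (Theorem 3.8) uses one network for each input dimension, and its trajectories are bounded.

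As in [2], a network may start with fixed real amounts of auxiliary species, its *initial context*. One such real number is what encodes an arbitrary $f$. If the context must be rational, the answer becomes the effective Baire class 1. This still includes $x_1x_2$, $e^x$, the predicate $x_1x_2>1$, and the halting problem on integer inputs. If there is no context at all, the only further restriction is homogeneity (Theorem 5.1).

The construction has three parts.

1. We build a clock that ticks forever for *all* rate constants. It reads the sign of an exponentially faint oscillation in a linear network, which no choice of constants removes.
2. A fast clock iterates a piecewise linear map. The errors eventually become tiny, but the adversary can make any initial stretch of the computation meaningless.
3. A slow clock therefore restarts the iteration infinitely often. The clocks are not synchronized, so a restart may be incomplete. Three copies with different restart thresholds outvote this fault.

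## 2 Preliminaries

Write $a_+=\max(a,0)$, $a_-=(-a)_+$ and $[a]_0^1=\min(1,a_+)$. Write $\operatorname{clamp}(a,b)=\max(-b,\min(a,b))$. These operations act coordinatewise on vectors, and $\|\cdot\|$ is the maximum norm.

The number $w+\operatorname{clamp}(v-w,b)$ is $w$ moved toward $v$ by at most $b\ge0$. Hence, for any closed interval $J$ containing $v$,
$$\operatorname{dist}\big(w+\operatorname{clamp}(v-w,b),J\big)\le\big(\operatorname{dist}(w,J)-b\big)_+ .\tag{1}$$

**Definition 2.1.** A function $f:\mathbb R_{\ge0}^k\to\mathbb R$ is *Baire 1* if it is a pointwise limit of continuous functions. Equivalently, it is a pointwise limit of polynomials $g_m$ with rational coefficients: approximate the $m$th continuous function within $1/m$ on $[0,m]^k$. It is *effectively Baire 1* if some such sequence $(g_m)$ is computable. Predicates are regarded as $\{0,1\}$-valued functions.

The following is classical.

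**Lemma 2.2.** *A predicate $\phi$ is Baire 1 if and only if $\phi^{-1}(1)$ is both $F_\sigma$ and $G_\delta$.*

*Proof.* If $g_m\to\phi$, then $\phi^{-1}(1)=\bigcup_n\bigcap_{m\ge n}\{g_m\ge\frac12\}$, and similarly for $\phi^{-1}(0)$. Conversely, write both sets as increasing unions of closed sets. Choose a continuous $g_m$ that agrees with $\phi$ on the two $m$th closed sets. Then $g_m\to\phi$. ∎

**Definition 2.3.** A *ReLU map* is a map whose coordinates are built from variables and rational constants using addition, multiplication by rational constants, $\max$ and $\min$.

ReLU maps are globally Lipschitz. The norm, the clamp, the median of three numbers and the distance to a rational box are ReLU maps.

### 2.1 Chemical reaction networks

A *CRN* consists of a finite set $\Lambda$ of species and finitely many reactions $\mathbf r\to\mathbf p$, with $\mathbf r\ne\mathbf p$ in $\mathbb N^\Lambda$. Given a rate constant $\kappa>0$, the reaction has *rate* $\kappa\prod_S S(t)^{\mathbf r(S)}$. It contributes $\mathbf p(S)-\mathbf r(S)$ times this rate to $S'(t)$. The solution of these ODEs is the *trajectory*, and it stays nonnegative.

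We abbreviate $\mathbf r+\mathbf c\to\mathbf p+\mathbf c$ as $\mathbf r\to\mathbf p\ \ [\mathbf c]$, and call the species of $\mathbf c$ *catalysts*.

### 2.2 Robust computation

We use the definitions of [2]. A *chemical reaction computer* (CRC) is a CRN with input species $X_1,\dots,X_k$, an output species $Y$, and an *initial context* that gives fixed initial concentrations to the non-input species. A *chemical reaction decider* (CRD) has disjoint sets of yes voters and no voters in place of $Y$. On input $\mathbf x$, species $X_i$ starts at $x_i$.

**Definition 2.4.** A CRC *robustly computes* $f:\mathbb R_{\ge0}^k\to\mathbb R_{\ge0}$ if, for all positive rate constants and all $\mathbf x$, the trajectory exists for all $t\ge0$ and $Y(t)\to f(\mathbf x)$.

A CRD *robustly decides* $\phi$ if, for all positive rate constants and all $\mathbf x$, the trajectory exists for all $t\ge0$, the total concentration of voters for $\phi(\mathbf x)$ has positive lower limit, and all other voters tend to $0$.

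Asymptotic notation refers to large times or indices. Its constants may depend on the network, the input and the rate constants.

## 3 Positive result: all Baire 1 functions are robustly computable

### 3.1 A clock exists for all rate constants

We begin with the estimate behind all of our ODE arguments. It says that a quantity removed fast enough becomes small, whatever its earlier value.

**Lemma 3.1.** *Let $z$ be Lipschitz on $[a,b]$.*

*(a) If $p\ge0$ and $z'\le-pz$ almost everywhere on $\{z>0\}$, then $z(b)\le z(a)_+e^{-p(b-a)}$.*

*(b) Fix integers $d\ge1$ and $j\ge3$, and let the remaining data depend on $t\to\infty$. Suppose that $b-a\ge t^{-4}$, that $z(a)\le e^{O(t^5)}$, and that $z'\le g-qz^d$ almost everywhere on $\{z>0\}$. If the numbers $q,g$ satisfy $q\ge e^{\Omega(t^j)}$ and $g/q\le e^{-\Omega(t^j)}$, then $z(b)\le e^{-\Omega(t^j)}$.*

*Proof.* For (a), the function $z(s)_+e^{ps}$ is nonincreasing. For (b), take $\varepsilon=e^{-ct^j}$ with $c>0$ so small that $g\le q\varepsilon^d$ and $p:=q\varepsilon^{d-1}\ge e^{\Omega(t^j)}$. Where $z>\varepsilon$ we have $z'\le-q(z^d-\varepsilon^d)\le-p(z-\varepsilon)$. Apply (a) to $z-\varepsilon$. ∎

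We separate time scales by growth rates that no constant factor can reorder. For $j\in\{3,4,5\}$, include the reactions
$$\emptyset\to T,\qquad \emptyset\to G_j,\qquad G_j\to2G_j\ \ [(j-1)T],$$
with all these species initially absent. Then $T=\kappa t$ for some $\kappa>0$. Also $G_j(t)=\kappa'e^{ct^j}\int_0^te^{-cs^j}ds$ for some $\kappa',c>0$. So $G_j$ is increasing and $G_j=e^{\Theta(t^j)}$.

Let $m\ge6$ and $\beta=2\pi/m$. A *slow clock* of size $m$ has species $A_j,W_j,P_j,Q_j$, indexed modulo $m$ and initially absent. Its reactions are
$$\emptyset\to A_1,\qquad \emptyset\to A_{j+1}\ \ [A_j],\tag{2}$$
and
$$\begin{gathered}\emptyset\to W_j+P_j\ \ [G_4+A_{j+1}],\qquad W_j\to Q_j\ \ [G_4+A_j],\\ P_j\to\emptyset\ \ [G_3],\qquad Q_j\to\emptyset\ \ [G_3],\qquad P_j+Q_j\to\emptyset\ \ [G_5].\end{gathered}\tag{3}$$
A *fast clock* is the same, except that $T$ is added as a catalyst to the reactions (2).

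Intuitively, $W_j$ tracks a multiple of $A_{j+1}/A_j$. The species $P_j$ and $Q_j$ report whether this ratio is rising or falling.

**Lemma 3.2.** *For all rate constants, the trajectory of a clock exists for all time, and $W_j,P_j,Q_j$ are bounded. There is $\gamma>0$ such that the following holds for large $t$, with $\theta=\frac\pi2+\gamma t$ for a slow clock and $\theta=\frac\pi2+\gamma t^2$ for a fast clock.*

- *If $\sin(\theta-j\beta)\ge t^{-2}$, then $P_j\ge e^{-O(t^3)}$ and $Q_j\le e^{-\Omega(t^5)}$.*
- *If $\sin(\theta-j\beta)\le-t^{-2}$, then $Q_j\ge e^{-O(t^3)}$ and $P_j\le e^{-\Omega(t^5)}$.*

*Proof.* The equations for the $A_j$, and then for the $W_j$, are linear. The species $P_j,Q_j$ are bounded by their total production. So the trajectory exists for all time.

**The ratios oscillate.** Let $\lambda$ be the geometric mean of the rate constants of the $m$ reactions $\emptyset\to A_{j+1}\ [A_j]$. Put $s=\lambda t$ for a slow clock and $s=\lambda\int_0^tT$ for a fast clock. For $1\le j\le m$ let
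$$a_j(s)=\sum_{n\ge1,\ n\equiv j\ (\mathrm{mod}\ m)}\frac{s^n}{n!}.$$
Then $a_1'=1+a_m$, and $a_{j+1}'=a_j$ for $j<m$. Hence $A_j=c_ja_j(s)$. Here $\lambda c_1$ is the rate constant of $\emptyset\to A_1$, and $\lambda c_{j+1}/c_j$ is that of $\emptyset\to A_{j+1}\ [A_j]$. The choice of $\lambda$ makes these conditions consistent around the cycle.

With $\omega=e^{i\beta}$, we have $a_j=\frac1m\sum_{l=0}^{m-1}\omega^{-lj}e^{\omega^ls}$, minus $1$ when $j=m$. Let $\mu=1-\cos\beta$. Since $\cos\beta>\max(0,\cos2\beta)$, there is $\eta\in(0,\mu]$ with
$$me^{-s}a_j(s)=1+2\operatorname{Re}\big(\omega^{-j}e^{(\omega-1)s}\big)+O(e^{-(\mu+\eta)s}).$$
The remainder is a finite sum of exponentials, so its derivative obeys the same bound. Put $\theta=\frac\pi2+s\sin\beta$. Using $(\omega-1)^2=-4\omega\sin^2(\beta/2)$, we obtain
$$\frac d{ds}\,\frac{a_{j+1}}{a_j}=8\sin^2(\beta/2)\,e^{-\mu s}\big(\sin(\theta-j\beta)+O(e^{-\eta s})\big).\tag{4}$$

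**The readout is accurate.** Fix $j$ and drop it from $W,P,Q$. Let $\kappa_1,\dots,\kappa_5$ be the rate constants in (3), in order. For $t>0$ put $\rho=\kappa_1A_{j+1}/(\kappa_2A_j)$. Then $\rho$ converges, $\rho'\to0$, and
$$W'=\kappa_2G_4A_j(\rho-W),\qquad (P-Q)'=W'-G_3(\kappa_3P-\kappa_4Q).$$

Since $A_j=e^{O(t^2)}$, the concentrations of $W,P,Q$ and their production rates are all at most $e^{O(t^4)}$. We apply Lemma 3.1(b) on $[t-1,t]$ three times.

First, $M=\min(P,Q)$ satisfies $M'\le e^{O(t^4)}-\kappa_5G_5M^2$. So $M\le e^{-\Omega(t^5)}$.

Second, $|\rho-W|'\le|\rho'|-\kappa_2G_4A_j|\rho-W|$. So $|\rho-W|\le e^{-\Omega(t^4)}$.

Third, let $v=P-Q+\rho-W$ and $\psi(v)=\kappa_3v_+-\kappa_4v_-$. We have $P=(P-Q)_++M$ and $Q=(P-Q)_-+M$, so the first two estimates give
$$v'=\rho'+\xi-G_3\psi(v),\qquad|\xi|\le e^{-\Omega(t^4)}.\tag{5}$$
With $\kappa_0=\min(\kappa_3,\kappa_4)$, this implies $|v|'\le O(1)-\kappa_0G_3|v|$. So $v\to0$. It follows that $W,P,Q$ are bounded.

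Now suppose $\sin(\theta(t)-j\beta)\ge t^{-2}$. On $I=[t-t^{-4},t]$ the angle $\theta$ varies by $O(t^{-3})$. By (4), $\rho'+\xi\ge b$ on $I$ for some number $b\ge e^{-O(t^2)}$. Put $v_0=b/(\kappa_3G_3(t))$, so that $v_0\ge e^{-O(t^3)}$.

Since $G_3$ is increasing, $b\ge G_3\psi(v_0)$ on $I$. Wherever $v<v_0$ in $I$, equation (5) therefore gives
$$v'\ge G_3\big(\psi(v_0)-\psi(v)\big)\ge\kappa_0G_3\,(v_0-v).$$
Lemma 3.1(a), applied to $v_0-v$, yields $v(t)\ge v_0-O(1)\exp(-e^{\Omega(t^3)})\ge v_0/2$. Thus $P-Q\ge e^{-O(t^3)}$ at time $t$, and $Q=M$. The other sign is symmetric. ∎

### 3.2 ReLU maps can be iterated with vanishing error

The fast clock will step through a ReLU map and sample the slow clock once per step. The next definition describes the samples. They form alternating blocks of ones and zeros, with one arbitrary value at each transition.

**Definition 3.3.** A sequence $r_n\in[0,1]$ is a *restart signal* if there are $a>0$ and integers $n_\nu$ such that, for all large $\nu$:

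- $n_{\nu+1}-n_\nu=a\nu+O(1)$;
- for $n_\nu<n<n_{\nu+1}$, we have $r_n=1$ if $\nu$ is odd and $r_n=0$ if $\nu$ is even.

We call $T$, the $G_j$ and the $A_j$ of all clocks the *drivers*.

**Lemma 3.4.** *Let $\Psi:\mathbb R^N\times\mathbb R^l\times\mathbb R\to\mathbb R^N$ be a ReLU map that is nonnegative on nonnegative arguments. There is a CRN, with species including $U_0,\dots,U_l,V,Y_1,\dots,Y_N$, that has the following property.*

*For all rate constants and all $\mathbf u\in\mathbb R_{\ge0}^l$, the trajectory from $\{1U_0,u_1U_1,\dots,u_lU_l,1V\}$ exists for all time. There are a restart signal $(r_n)$ and vectors $Z_n\in\mathbb R_{\ge0}^N$ with*
$$\|Z_{n+1}-\Psi(Z_n,\mathbf u,r_n)\|=O(2^{-n}),\tag{6}$$
*such that:*

*(i) if $Z_n(i)$ converges, then $Y_i(t)$ converges to the same limit;*

*(ii) if $(Z_n)$ is bounded, then every species other than the drivers is bounded.*

*Proof.* **The circuit.** Treat the constant $1$ as an extra argument $u_0$. We have $\max(a,b)=a+(b-a)_+$ and $\min(a,b)=a-(a-b)_+$, and a signed value $a$ can be carried as the pair $(a_+,a_-)$. So on nonnegative arguments, $\Psi$ is a composition of maps $v\mapsto(Mv)_+$ with rational matrices $M$. Clearing denominators gives such a composition with integer matrices for $d\Psi$, for some integer $d\ge2$.

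Introduce a further argument $o\in\mathbb R_{\ge0}^N$, and put $\Delta^\pm=(Z-o)_\pm$. Choose $D\ge3$ and integer matrices $M_0,\dots,M_{D-2}$ whose rectified composition is
$$(Z,o,u_0,\mathbf u,r)\mapsto(d\Psi,\,o,\,\Delta^+,\Delta^-).$$
We do this so that $o(i)$ is simply copied from each layer to the next. Let $M_{D-1}$ divide the first block by $d$ and form $o+\Delta^+-\Delta^-$. One pass then maps $(Z,o)$ to $(\Psi,Z)$.

The matrix $M_p$ maps *layer* $p$ to layer $p+1$. Layer $D$ is identified with the $(Z,o)$ part of layer $0$. The coordinates holding $o(i)$ form *lane* $i$.

**The reactions.** Take a fast clock of size $m=2D$, and define *gate* $p$ to be the multiset $C_p=G_4+P_{2p}+Q_{2p+1}$. Take also a slow clock of size $6$, and let $S$ be its species $P_0$.

Each coordinate of each layer gets a *register*, a pair of species $R^+,R^-$. The exceptions are $u_0,\dots,u_l$ and $r$ in layer $0$, which are represented by $U_0,\dots,U_l$ and $V$. We also place new species $\hat U_i,\hat V$ in layer $1$.

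For an integer column $c$ of $M_p$, let $\langle c\rangle$ be the multiset with $c(h)_+$ copies of $R_h^+$ and $c(h)_-$ copies of $R_h^-$, where $R_h$ ranges over the registers of layer $p+1$. A register in layer $p$ with column $c$ has the reactions
$$R^+\to\langle c\rangle\ \ [C_p],\qquad R^-\to\emptyset\ \ [C_p],\qquad R^++R^-\to\emptyset\ \ [G_4].$$
We call the first a *transfer* and the third an *annihilation*. For the coordinates that $M_{D-1}$ divides by $d$, the transfer is instead the *division* $dR^+\to\tilde R^+\ [C_{D-1}]$, where $\tilde R$ is the target register.

With $c$ denoting the appropriate column of $M_0$ in each case, add
$$U_i\to\hat U_i+\langle c\rangle\ \ [C_0],\quad\hat U_i\to U_i\ \ [C_1],\quad V\to\hat V+\langle c\rangle\ \ [C_0+S],\quad\hat V\to V\ \ [C_1].$$
Thus $U_i+\hat U_i=u_i$ and $V+\hat V=1$ at all times.

Finally, the transfer of $\Delta^+(i)$ in layer $D-1$ also produces one $Y_i$, and each annihilation in lane $i$ also consumes one $Y_i$. Consequently $Y_i$ always equals the sum of the $R^+$ over lane $i$.

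All these reactions use the clocks and drivers only as catalysts, so Lemma 3.2 applies. Let $H$ be the total concentration of all species in the layers. Only reactions that are first order in those species can increase $H$. So $H'\le C(t)H$ for a continuous function $C$, and the trajectory exists for all time.

**Windows.** Let $\theta$ and $\beta=\pi/D$ refer to the fast clock. *Window* $(n,p)$ is the time interval on which
$$\vartheta:=\theta-2\pi n-2p\beta\in[-\beta/2,\,3\beta/2].$$
Its *pause* is the part with $\vartheta\le-\beta/4$. Its *pulse* is the part with $\vartheta\in[\beta/4,3\beta/4]$. Windows $(n,0),\dots,(n,D-1)$ make up *cycle* $n$. Cycle $n$ occurs at time $t=\Theta(\sqrt n)$, and each window, pause and pulse lasts $\Theta(1/t)$. We consider only large $n$.

In a pulse of gate $p$, both $\sin\vartheta$ and $-\sin(\vartheta-\beta)$ exceed a positive constant. By Lemma 3.2, the product $G_4P_{2p}Q_{2p+1}$ is then at least $e^{\Omega(t^4)}$.

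In every pause, and in every window of another gate, $\theta-2p\beta$ lies in $[5\beta/4,2\pi-\beta/4]$ modulo $2\pi$. There, $-\sin(\theta-2p\beta)$ or $\sin(\theta-(2p+1)\beta)$ exceeds a positive constant. So the product is at most $e^{-\Omega(t^5)}$. At such times we call the reactions of gate $p$ *leaks*.

**A growth bound.** Let $K\ge1$ bound the number of non-catalyst products of any reaction. In a window of gate $p$, give weight $K$ to layer $p$, and also to layer $D-1$ if $p=0$. Give all other layers weight $1$.

The weighted total is not increased by reactions of gate $p$, by annihilations, or by divisions. The remaining reactions are first-order leaks, which increase it at relative rate at most $e^{-\Omega(t^5)}$. So $H$ grows by a factor of at most $2K$ per window, and $H\le e^{O(t^2)}$. In particular, every leak, including a leaking division, has rate at most $e^{-\Omega(t^5)}$.

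Call a quantity *negligible* if its absolute value is at most $e^{-\Omega(t^4)}=e^{-\Omega(n^2)}$. Write $\approx$ for equality up to a negligible quantity.

**One window.** Apart from leaks, layer $p$ receives nothing during window $(n,p)$. By Lemma 3.1(b) on the pulse, every species of layer $p$, except possibly $V$, is negligible at the end of the window. It stays negligible until the next window of the gate that produces it. Hence:

- the registers of layer $p+1$ are negligible at the start of window $(n,p)$;
- at the start of each cycle, $U_i\approx u_i$ and $V\approx1$, and the amount of $U_i$ consumed in window $(n,0)$ is $\approx u_i$.

Let the *value* $\ell$ of a register in layer $p$ be $R^+-R^-$ at the start of window $(n,p)$. During the pause this difference changes negligibly. Meanwhile Lemma 3.1(b) makes $\min(R^+,R^-)$ negligible, with exponent $2$ in general and exponent $3$ in a lane, where $Y_i\ge R^+$. So $R^+\approx\ell_+$ at the end of the pause.

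One of the two species is now negligible, so only a negligible amount annihilates in the rest of the window. The transfer therefore consumes an amount $\approx\ell_+$ of $R^+$. Thus the values of layer $p+1$ are, up to negligible error, $M_p$ applied to the positive parts of the values of layer $p$. For $p=0$, the remaining arguments are the consumed amounts of the $U_i$ and of $V$.

Let $(Z_n,o_n)$ be the positive parts of the values of layer $0$ in cycle $n$. Let $\tilde r_n$ be the amount of $V$ consumed in window $(n,0)$, which is at most $1$ up to a negligible error. Composing the $D$ layers gives
$$Z_{n+1}\approx\Psi(Z_n,\mathbf u,\tilde r_n),\qquad o_{n+1}\approx Z_n.\tag{7}$$
If $(Z_n)$ is bounded, then so is the amount entering each register in each cycle. This proves (ii).

**The restart signal.** Let $t_\nu$ be the time at which the slow angle equals $(\nu-1)\pi$. It is an affine function of $\nu$. By Lemma 3.2, there is a constant $B$ such that on
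$$I_\nu=[t_\nu+Bt_\nu^{-2},\ t_{\nu+1}-Bt_{\nu+1}^{-2}]$$
we have $S\ge e^{-O(t^3)}$ for odd $\nu$, and $S\le e^{-\Omega(t^5)}$ for even $\nu$.

Let $n_\nu$ be the last cycle that starts no later than $t_\nu+Bt_\nu^{-2}$. Then $n_\nu$ is a positive constant times $t_\nu^2$, plus $O(1)$. So $n_{\nu+1}-n_\nu=a\nu+O(1)$ for some $a>0$.

Consecutive windows of gate $0$ are separated by $\Omega(1/t)$, which is much larger than $t^{-2}$. Hence window $(n,0)$ lies in $I_\nu$ whenever $n_\nu<n<n_{\nu+1}$. For odd $\nu$, Lemma 3.1(b) gives $\tilde r_n\approx1$. For even $\nu$, we have $\tilde r_n\approx0$. So $\tilde r_n\approx r_n$ for a restart signal $(r_n)$, and (7) gives (6).

**The outputs.** Let $s_n$ be the end of the pause of window $(n,0)$. All registers outside layer $0$ are negligible at that time, so $Y_i(s_n)\approx o_n(i)$. The total amount of $Y_i$ produced during $[s_n,s_{n+1}]$ is some $\delta_n\approx(Z_n(i)-o_n(i))_+$. On this interval,
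$$Y_i(s_{n+1})-\delta_n\le Y_i(t)\le Y_i(s_n)+\delta_n.$$
If $Z_n(i)$ converges, then by (7) $o_n(i)$ has the same limit and $\delta_n\to0$. This proves (i). ∎

### 3.3 Baire 1 functions are limits of ReLU iterations

We now set chemistry aside and compute $f$ by an error-free iteration. A Turing machine that never sees the input lists small balls, each with a target value. The output moves toward the target whenever the input lies in the ball. This resembles the recovery of Baire 1 functions from sample points in [6].

**Lemma 3.5.** *Let $f:\mathbb R_{\ge0}^k\to\mathbb R_{\ge0}$ be Baire 1. There are a ReLU map $F(z,\mathbf x)$, a coordinate $w$ of $z$, and an initial vector $\zeta_0$ with the following properties.*

- *One entry of $\zeta_0$ is a number $\alpha\in[0,1]$, and the others are $0$ or $1$.*
- *For every $\mathbf x$, the orbit $\zeta_{n+1}=F(\zeta_n,\mathbf x)$ is nonnegative and bounded, $\|\zeta_{n+1}-\zeta_n\|\le1$, and $w(\zeta_n)\to f(\mathbf x)$.*

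*One can arrange that only $\alpha$ depends on $f$. If $f$ is effectively Baire 1, one can instead arrange that $\alpha=0$.*

*Proof.* **Instructions.** We use variables $\delta$, $\mathbf c=(c_1,\dots,c_k)$, $v$ and $w$. Initially $\delta=1$ and the others are $0$. Each step executes one of the instructions *idle*, *halve*, *add*$_i$, *add*$_v$, *drain* and *move*. With $b_I\in\{0,1\}$ indicating instruction $I$, the update is the ReLU map
$$\begin{aligned}\delta&\leftarrow\delta-\min(b_{\rm halve},\delta/2),\\ c_i&\leftarrow\min\big((c_i+\min(b_{{\rm add}_i},\delta)-b_{\rm drain})_+,\ x_i+1\big),\\ v&\leftarrow\min\big((v+\min(b_{{\rm add}_v},\delta)-b_{\rm drain})_+,\ w+1\big),\\ w&\leftarrow w+\operatorname{clamp}\big(v-w,\ \min(b_{\rm move},(\delta-\|\mathbf x-\mathbf c\|)_+)\big).\end{aligned}$$
All variables stay nonnegative and change by at most $1$ per step. For $v$, this uses $v\le w+2$, which holds because $w$ changes by at most $1$.

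**The instruction list.** Let $g_m\to f$ be rational polynomials. Stage $m=1,2,\dots$ first halves $\delta$ until $\delta\le1/m$ and $g_m$ varies by at most $1/m$ between points of $[0,m]^k$ at distance at most $\delta$. A bound on the derivatives of $g_m$ tells us how many halvings suffice.

Then, for each $\mathbf a\in\delta\mathbb Z^k\cap[0,m]^k$, choose $a^*\in\delta\mathbb N$ within $\delta$ of $g_m(\mathbf a)_+$. Repeat the following block $2/\delta$ times.

1. Execute *drain* as many times as there have been *add* instructions so far. This makes $\mathbf c=\mathbf 0$ and $v=0$.
2. Execute each *add*$_i$ exactly $a_i/\delta$ times, and *add*$_v$ exactly $a^*/\delta$ times.
3. Execute *move*.

At the move, $c_i=\min(a_i,x_i+1)$ and $v=\min(a^*,w+1)$. Since $\delta\le1$, these caps do not alter its effect, which is
$$w\leftarrow w+\operatorname{clamp}\big(a^*-w,\ (\delta-\|\mathbf x-\mathbf a\|)_+\big).$$

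Suppose $\mathbf x\in[0,m]^k$. Every move of stage $m$ with a positive step bound has
$$|a^*-f(\mathbf x)|\le2/m+|g_m(\mathbf x)-f(\mathbf x)|,$$
and the right side tends to $0$. Some grid point is within $\delta/2$ of $\mathbf x$, so the step bounds in stage $m$ sum to at least $1$. By (1), $w$ eventually enters and stays in any given closed interval centered at $f(\mathbf x)$ of positive length. So $w\to f(\mathbf x)$. The caps then show that all variables are bounded.

**The controller.** The list does not depend on $\mathbf x$. It is issued, with idle steps in between, by a Turing machine whose states are labeled by instructions. The machine has a binary work tape, initially zero, and a one-way binary oracle tape. In general we write the list on the oracle tape and use a fixed machine that reads it out. If $(g_m)$ is computable, the machine computes the list and the oracle tape is all zeros.

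We simulate the machine in the standard way [11, 12]. Encode its state as a unit vector, so that each $b_I$ is a sum of coordinates. Encode each half of the work tape, and the unread part of the oracle, as $\sum_{i\ge1}2s_i3^{-i}\in[0,1]$. Let $\alpha$ be the code of the whole oracle. Pushing a bit $b$ is the map $s\mapsto(s+2b)/3$, and popping it is $s\mapsto3s-2b$.

The state and the three leading bits place a configuration $y$ in one of finitely many rational boxes $\mathcal B$, which are at distance at least $1/3$ from each other. On the configurations in $\mathcal B$, a machine step is a rational affine map $L_{\mathcal B}$. So the ReLU map
$$y\mapsto\sum_{\mathcal B}\big([L_{\mathcal B}(y)]_0^1-3\operatorname{dist}(y,\mathcal B)\big)_+$$
performs one step on every configuration. Its coordinates stay in $[0,1]$ along the run. Together with the update above, it forms $F$. ∎

### 3.4 Restarts remove the errors

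Lemma 3.4 gives no control over the initial state, and even tiny errors eventually derail the orbit of Lemma 3.5. Restarting solves both problems. The arbitrary value at the end of each block of ones can spoil a restart, so we run three copies and arrange that it spoils at most one.

**Lemma 3.6.** *Let $f,F,\zeta_0,\alpha$ be as in Lemma 3.5. There is a ReLU map $\Psi(Z,(\mathbf x,\alpha),r)$, nonnegative on nonnegative arguments, with two coordinates $y$ and $\bar y$, for which the following holds. For every $\mathbf x$ and every restart signal, every nonnegative sequence $(Z_n)$ satisfying (6) with $\mathbf u=(\mathbf x,\alpha)$ is bounded and has*
$$y_n\to f(\mathbf x),\qquad\bar y_n\to(1-f(\mathbf x))_+.$$
*The map $\Psi$ does not depend on the value of $\alpha$.*

*Proof.* For $j=0,1,2,3$ put $h_j(r)=[4r-j]_0^1$. For any $r$, at most one $h_j(r)$ lies outside $\{0,1\}$. Also, if $h_0(r)<1$ then $h_1(r)=h_2(r)=h_3(r)=0$.

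The state is $Z=(z^1,z^2,z^3,\bar r,y,\bar y)$. Let $\mu$ be the median of $\|z^1\|,\|z^2\|,\|z^3\|$, and let $w^*$ be the median of $w(z^1),w(z^2),w(z^3)$. For $j=1,2,3$ put
$$\hat z^j=z^j+\operatorname{clamp}\big(F(z^j,\mathbf x)-z^j,\ 1-h_j(r)\big)+\operatorname{clamp}\big(\zeta_0-z^j,\ 2h_j(r)\big).$$
The map $\Psi$ is
$$\begin{gathered}z^j\leftarrow\min\big((\hat z^j)_+,\ \mu+2\big),\qquad\bar r\leftarrow h_0(r),\\ y\leftarrow y+\operatorname{clamp}\big(w^*-y,\ (h_0(r)-\bar r)_+\big),\qquad\bar y\leftarrow(1-y)_+.\end{gathered}$$
So the copies run when $r=0$ and return toward $\zeta_0$ when $r=1$. The output $y$ is updated as $r$ rises. The cap $\mu+2$ keeps a spoiled copy bounded. The claim about $\bar y$ follows from the claim about $y$.

We use the following fact twice.

$(*)$ If $d_{i+1}\le(d_i-1)_++\varepsilon_i$ and $\varepsilon_i\to0$, then $d_{i+1}\le\varepsilon_i$ for all large $i$.

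Indeed, once $\varepsilon_i\le\frac12$, the sequence falls by at least $\frac12$ per step until it is at most $1$, and then it stays at most $1$.

**Resets eventually succeed.** Let $E_n=\max_j\|z_n^j-\zeta_0\|$. Truncation to $[0,\mu+2]$ moves no coordinate away from $\zeta_0$. So an exact step increases $E_n$ by at most $1$, and an exact step with $r=1$ reduces it to at most $(E_n-2)_+$. Put $\ell_\nu=n_{\nu+1}-n_\nu$. For large even $\nu$,
$$E_{n_{\nu+2}}\le\big(E_{n_\nu}+\ell_\nu+1-2(\ell_{\nu+1}-1)\big)_++O(2^{-n_\nu})\le(E_{n_\nu}-1)_++O(2^{-n_\nu}).$$
By $(*)$, $E_{n_\nu}=O(2^{-n_{\nu-2}})$ for even $\nu$. Also $\bar r_{n_\nu}=1+O(2^{-n_\nu})$.

**Comparison with an exact orbit.** Fix a large even $\nu$. Start an exact orbit of $\Psi$ at index $n_\nu$, with $z^1=z^2=z^3=\zeta_0$, $\bar r=1$, $y=y_{n_\nu}$ and $\bar y=\bar y_{n_\nu}$. Run it with the inputs $r_n$ up to index $n_{\nu+2}$.

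This takes $O(\nu)$ steps, the map $\Psi$ is Lipschitz, and $n_\nu=\Theta(\nu^2)$. So throughout, the exact orbit differs from $(Z_n)$ by at most $2^{O(\nu)}2^{-n_{\nu-2}}=O(2^{-\nu})$.

**The exact orbit.** Choose two copies with $h_j(r_{n_\nu})\in\{0,1\}$. The first step leaves each of them at $\zeta_0$ or $\zeta_1$. We claim that each then advances one step along the orbit $(\zeta_i)$ for as long as $h_1=h_2=h_3=0$.

Suppose they are at $\zeta_i$ and $\zeta_{i'}$ with $|i-i'|\le1$. The first clamp is inactive, since the orbit moves by at most $1$ per step. A median of three numbers lies between any two of them, so $\mu\ge\min(\|\zeta_i\|,\|\zeta_{i'}\|)$. Both $\zeta_{i+1}$ and $\zeta_{i'+1}$ have norm at most this minimum plus $2$. So the cap is inactive too, and the claim follows by induction.

Let $B=\sup_i\|\zeta_i\|$. Up to index $n_{\nu+1}$ we have $\mu\le B$. Hence all three copies have norm at most $B+2$ up to index $n_{\nu+1}+1$. After that they only approach $\zeta_0$. This bound does not depend on $\nu$, so the sequences $(z_n^j)$ are bounded.

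The step bound $(h_0(r)-\bar r)_+$ for $y$ vanishes except possibly at two indices:

- at $n_{\nu+1}$, where it equals $h_0(r_{n_{\nu+1}})$;
- at $n_{\nu+1}+1$, where it equals $1-h_0(r_{n_{\nu+1}})$.

These two values sum to $1$. If the second is positive, then $h_1,h_2,h_3$ vanish at $r_{n_{\nu+1}}$, so the two chosen copies are still on the orbit. Thus, whenever the step bound is positive, $w^*$ lies between two values $w(\zeta_i)$ with $i\ge\ell_\nu-1$.

Fix $\varepsilon>0$ and let $J=[f(\mathbf x)-\varepsilon,f(\mathbf x)+\varepsilon]$. For large $\nu$, these values of $w^*$ lie in $J$. By (1), along the exact orbit the distance from $y$ to $J$ never increases, and it drops by at least $1$ or to $0$. Returning to $(Z_n)$, we get
$$\operatorname{dist}(y_{n_{\nu+2}},J)\le\big(\operatorname{dist}(y_{n_\nu},J)-1\big)_++O(2^{-\nu}).$$
At intermediate indices the distance is at most $\operatorname{dist}(y_{n_\nu},J)+O(2^{-\nu})$. By $(*)$, $\operatorname{dist}(y_n,J)\to0$. Since $\varepsilon$ was arbitrary, $y_n\to f(\mathbf x)$, and $(Z_n)$ is bounded. ∎

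### 3.5 Concentrations can be kept bounded

Only the drivers diverge. We replace them by bounded surrogates, as in [4]. The extra point here is that each reaction must turn into exactly *one* reaction, so that the adversary gains no new rate constants.

**Lemma 3.7.** *Let $\Gamma$ be a set of initially absent species in a CRN. Suppose that every reaction changing a species of $\Gamma$ net produces one copy of it and changes nothing else.*

*Then there is a CRN in which each $S\in\Gamma$ is replaced by two species $S^\uparrow,S^\downarrow$, initially $0$ and $1$, with the following properties. Its reactions correspond one-to-one to the original ones, and $S^\uparrow+S^\downarrow=1$ always. If the original trajectory exists for all time, then with the same rate constants the species outside $\Gamma$ follow it, up to an increasing bijection of the time axis $[0,\infty)$.*

*Proof.* Let $K$ bound all reactant coefficients. In each reaction, and for each $S\in\Gamma$, replace the $\mathbf r(S)$ catalytic copies of $S$ by $\mathbf r(S)$ catalytic copies of $S^\uparrow$ and $K-\mathbf r(S)$ catalytic copies of $S^\downarrow$. If the reaction net produces $S$, replace that production by $2S^\downarrow\to S^\downarrow+S^\uparrow$.

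Given an original trajectory, put
$$S^\uparrow=\frac S{1+S},\qquad S^\downarrow=\frac1{1+S},\qquad\Pi=\prod_{S\in\Gamma}(S^\downarrow)^K,\qquad\sigma(t)=\int_0^t\frac{dt'}{\Pi(t')}.$$
Since $\Pi$ is continuous and $0<\Pi\le1$, the map $\sigma$ is an increasing bijection of $[0,\infty)$.

The replacement of catalysts multiplies every rate by $\Pi$. The rates of reactions producing $S$ are further multiplied by $(S^\downarrow)^2=dS^\uparrow/dS$. So these functions of $\sigma$ solve the new ODEs, and solutions are unique. ∎

We can now state the positive half of our main result.

**Theorem 3.8.** *Every Baire 1 function $f:\mathbb R_{\ge0}^k\to\mathbb R_{\ge0}$ is robustly computed by a CRC, and every Baire 1 predicate is robustly decided by a CRD, all of whose trajectories are bounded.*

*For each $k$, one set of reactions suffices, with only one initial concentration depending on the function or predicate. For an effectively Baire 1 function or predicate, there is such a network whose initial context has all entries in $\{0,1\}$.*

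*Proof.* Apply Lemma 3.4 to the map $\Psi$ of Lemma 3.6, with $\mathbf u=(\mathbf x,\alpha)$. The input species are $U_1,\dots,U_k$, and the initial context is $\{1U_0,1V,\alpha U_{k+1}\}$.

For all rate constants, the species attached to coordinate $y$ tends to $f(\mathbf x)$. For a predicate, make this species the yes voter, and make the species attached to $\bar y$ the no voter. Then the correct voter tends to $1$ and the other tends to $0$.

All species except the drivers are bounded, and the drivers satisfy the hypothesis of Lemma 3.7. Applying that lemma makes every species bounded and preserves the limits. The last two claims follow from Lemma 3.5. ∎

## 4 Negative result: all robustly computable functions are Baire 1

The converse needs correctness for only one choice of rate constants.

**Lemma 4.1.** *Suppose that, for one choice of rate constants, a CRC computes $f$ (or a CRD decides $\phi$) on all inputs. Then $f$ (or $\phi$) is Baire 1. If these rate constants and the initial context are rational, it is effectively Baire 1.*

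*Proof.* The state at time $n$ depends continuously on $\mathbf x$. So $f=\lim_nY(n)$ is Baire 1. For a CRD, let $q_n(\mathbf x)$ be the total of the yes voters minus the total of the no voters at time $n$. Its lower limit is positive if $\phi(\mathbf x)=1$, and its upper limit is negative otherwise. Hence $\phi=\lim_n[nq_n]_0^1$.

Now suppose the data are rational. We compute rational polynomials that approximate the state at time $n$ within $1/n$ on $[0,n]^k$. The iterates of Euler's method with step $n/N$ are rational polynomials in $\mathbf x$. For an integer $R$, compute positive integers $M$ and $L$ that bound the vector field and its Lipschitz constant on the ball of radius $R$. While the solution and the Euler polygon remain in this ball, Grönwall's inequality bounds their distance by $(n/N)M3^{Ln}$.

Search for $R$ and $N$ such that this bound is less than $1/n$ and all iterates have norm at most $R-1$ for all $\mathbf x\in[0,n]^k$. The last condition is decidable, because the first-order theory of the reals is [13]. The search halts, because the solutions are uniformly bounded for $\mathbf x\in[0,n]^k$ and $t\le n$. For the pair found, the solution cannot leave the ball, so the error bound holds. This proves the claim for $f$.

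For $\phi$, we obtain computable polynomials $\tilde q_n$ with $\tilde q_n-q_n\to0$ pointwise, and $\phi=\lim_n[n\tilde q_n]_0^1$. A search using [13] again finds a rational polynomial within $1/n$ of $[n\tilde q_n]_0^1$ on $[0,n]^k$. ∎

Theorem 3.8 and Lemmas 4.1 and 2.2 together give our main result.

**Theorem 4.2.** *For $f:\mathbb R_{\ge0}^k\to\mathbb R_{\ge0}$, the following are equivalent.*

1. *$f$ is robustly computable.*
2. *$f$ is robustly computable by a CRC with bounded trajectories.*
3. *Some CRC computes $f$ for at least one choice of rate constants.*
4. *$f$ is Baire 1.*

*The same holds for predicates and CRDs. In particular, $\phi$ is robustly decidable if and only if $\phi^{-1}(1)$ is both $F_\sigma$ and $G_\delta$.*

*A function or predicate is robustly computable with rational initial context if and only if it is effectively Baire 1.*

## 5 Leaderless robust computation

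A network is *leaderless* if its initial context is zero. It was suggested in [2] that this restriction leaves only piecewise linear functions and thresholds equal to $0$. It does force homogeneity. Apart from effectivity, it forces nothing more, so for example $\sqrt{x_1x_2}$ is allowed.

The networks in this section have unbounded drivers. They also have reactions with no reactants, which the model of [2] permits.

**Theorem 5.1.** *A function $f$ is robustly computed by a leaderless CRC if and only if it is effectively Baire 1 and $f(\lambda\mathbf x)=\lambda f(\mathbf x)$ for all $\lambda>0$. A predicate $\phi$ is robustly decided by a leaderless CRD if and only if it is effectively Baire 1 and $\phi(\lambda\mathbf x)=\phi(\mathbf x)$ for all $\lambda>0$.*

*Proof.* Multiplying a trajectory by $\lambda$ gives a trajectory of the same CRN, with the rate constant of each reaction $\mathbf r\to\mathbf p$ multiplied by $\lambda^{1-\|\mathbf r\|_1}$. Together with Lemma 4.1, this proves necessity.

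For sufficiency, take the network of Theorem 3.8 with $\alpha=0$, before Lemma 3.7 is applied. Remove its initial context. Add new input species $X_i$, a new species $L$, and the reactions
$$X_i\to U_i+U_0+V+L\ \ [G_4].$$

Suppose first that $\|\mathbf x\|_1=1$. We have $X_i(t)=x_i\exp(-\kappa_i\int_0^tG_4)$, so these reactions have rate at most $e^{-\Omega(t^5)}$, and they add a bounded total amount. Moreover $U_i+\hat U_i\approx x_i$, $U_0+\hat U_0\approx1$ and $V+\hat V\approx1$. The proof of Lemma 3.4 therefore applies with these reactions counted as leaks. So the output is correct for all rate constants. Scaling and homogeneity extend this to every $\mathbf x\ne\mathbf 0$.

On input $\mathbf 0$, the layers stay empty and the output is $0=f(\mathbf 0)$. For a predicate, add one more species $B$ that votes for $\phi(\mathbf 0)$, with reactions
$$\emptyset\to B,\qquad B\to\emptyset,\qquad B\to\emptyset\ \ [T+L].$$
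On input $\mathbf 0$, it tends to a positive constant and is the only voter present. On any other input, $TL\to\infty$, so $B\to0$. ∎

## 6 Conclusion

An adversary who fixes the rate constants can delay a mass-action computation for arbitrarily long, but cannot shrink the class of functions computable in the limit. The gap between stable and robust computation is therefore as large as it could be.

Our networks are not practical. They use reactions with many reactants, and we give no bound on their convergence time. Three questions remain.

1. Does Theorem 4.2 hold when every reaction has at most two reactants?
2. Does Theorem 5.1 hold with bounded trajectories and without reactant-free reactions, at least on nonzero inputs?
3. Our registers cycle forever. Does the conjecture of [2] become true for networks whose whole state must converge?
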